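# The critical surface of Bernoulli line percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Bernoulli line percolation on $\mathbb Z^d$, $d\ge3$, each line parallel to $e_i$ is kept with probability $p_i$ and removed otherwise. An infinite component requires each family of lines, seen in projection, to percolate in $\mathbb Z^{d-1}$. We study when this condition is sufficient.

We prove that it is sufficient, in every dimension, once $p_2,\dots,p_d$ exceed a constant that depends only on $d$. The critical value of $p_1$ is then exactly $p_c(\mathbb Z^{d-1})$, and the percolation probability is comparable to that of site percolation on $\mathbb Z^{d-1}$. The connectivity decays more slowly than any given power just below this value.

When all parameters are equal, the condition is not sufficient for $d\ge40$. This answers a question of Hilário and Sidoravicius in these dimensions, and the critical point is $1-(\log d+O(1))/d$. For $d=3$ we reduce their question to a single finite-size inequality.

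## 1. Introduction

In Bernoulli percolation, deleting a further positive density of sites typically raises the critical point [AG91]. This article asks how the critical point responds when entire lines are deleted.

Picture a block drilled along the directions of its edges. The holes in one direction can break the block on their own, by disconnecting the face they enter. Do the holes in the other directions make it break sooner? We find that sparse holes do not help at all, whereas in high dimensions equally dense holes do.

The model is due to Kantor [Kan86] and to Hilário and Sidoravicius [HS19]. Fix $d\ge3$ and $\mathbf p=(p_1,\dots,p_d)\in[0,1]^d$. Remove each line of $\mathbb Z^d$ parallel to $e_i$ with probability $1-p_i$, independently. A site is *open* if it lies on no removed line. Let $\theta(\mathbf p)=\mathbb P_{\mathbf p}(0\leftrightarrow\infty)$.

Write $\theta_{d-1}$ and $p_c=p_c(\mathbb Z^{d-1})$ for the percolation probability and the critical point of site percolation on $\mathbb Z^{d-1}$. By [HS19, Lemma 3.2],
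$$\theta(\mathbf p)\le\theta_{d-1}(p_1)\qquad\text{unless }p_2=\dots=p_d=1.\tag{1.1}$$
Our first theorem shows that this bound gives the right order in a full-dimensional region of parameters.

**Theorem 1.1.** *For every $d\ge3$ there are $\delta,c>0$ with the following property. If $p_2,\dots,p_d\ge1-\delta$ are not all equal to $1$, then*
$$c\,\theta_{d-1}(p_1)\le\theta(\mathbf p)\le\theta_{d-1}(p_1)\qquad\text{for all }p_1\in[0,1].$$

Thus the critical surface has $d$ flat faces, on which the order parameter behaves as in dimension $d-1$. The next theorem describes the approach to these faces from below. Let $B(n)=[-n,n]^d$.

**Theorem 1.2.** *Let $\delta$ be as above and $p_2,\dots,p_d\ge1-\delta$.*

(a) *For every $s>0$ there are $q_s<p_c$ and $c_s>0$ such that $\mathbb P_{\mathbf p}(0\leftrightarrow\partial B(n))\ge c_sn^{-s}$ for all $p_1\ge q_s$ and $n\ge1$.*

(b) *There is $C=C(d)$ such that $\mathbb P_{\mathbf p}(0\leftrightarrow\partial B(n))\ge(\log n)^{-C}$ for $p_1=p_c$ and all large $n$.*

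We now turn to the diagonal. Let $p_*=\inf\{\rho:\theta(\rho,\dots,\rho)>0\}$, so that $p_*\ge p_c$ by (1.1). Problem 1 of [HS19] asks whether this inequality is strict, for $d=3$ and for $d\ge4$.

**Theorem 1.3.** *If $d\ge40$, then $p_*\ge1/2>p_c(\mathbb Z^{d-1})$. Moreover, as $d\to\infty$,*
$$\frac{1-o(1)}{2d}\le p_*^{\,d}\le\frac{O(1)}{d},\qquad\text{and hence}\qquad p_*=1-\frac{\log d+O(1)}{d}.$$

Let $u(r)$ be the probability that some site of $[0,r)^d$ is joined by an open path to a site at $\ell^\infty$-distance $r-1$ from it.

**Theorem 1.4.** *Let $d=3$. There is $\varepsilon_*>0$ such that, if $u(r)<\varepsilon_*$ for a single $r\ge2$ when $p_1=p_2=p_3=p_c(\mathbb Z^2)$, then $p_*>p_c(\mathbb Z^2)$.*

We do not verify the hypothesis of Theorem 1.4, so Problem 1 remains open for $3\le d\le39$.

**The flat faces.** Theorem 1.3 of [HS19] gives percolation when two parameters exceed $p_c(\mathbb Z^2)$ and the rest are close to $1$. How close depends on the first two. In Theorem 1.1, $\delta$ does not shrink as $p_1\downarrow p_c$.

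Like [HS19] and [GHS17], we work on the sheet erected over an open path of the projection. In [GHS17] the transversal lines are replaced by independent sites. The sheet is then a copy of planar percolation, and a flat piece of the phase boundary follows at once. In [HS19] the path is directed, so each line meets the sheet a bounded number of times.

Near $p_c$ we cannot choose the shape of the path, and one line may meet the sheet arbitrarily often. We use instead that, below the correlation length, open paths do not stay in thin tubes. A long path therefore has many pieces with no line in common. The sheet survives to a great height, enough to wait for a level at which its troublesome parts are free of lines.

**Connectivity below the critical surface.** It is asked in [AHLS21] whether the expected cluster size is finite throughout the subcritical regime. One can already make it infinite with the tubes of [HS19], by fixing $p_1$ and sending the other parameters to $1$. Theorem 1.2 keeps those parameters fixed, and shows that every positive moment of the cluster size diverges strictly before the flat face is reached.

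**The diagonal.** To our knowledge, absence of percolation was not known at any point where all $p_i$ exceed $p_c$. The obstacle is that a rare bundle of kept lines can carry a very long cluster. Proposition 5.1 is a finite-size criterion that handles such bundles. It propagates a crossing bound together with negative moments of the conditional probability that a tube is blocked. For $d=3$, simulations give $p_*\approx0.634$, against $p_c(\mathbb Z^2)\approx0.593$ [Kan86, SHS+16].

**Related models.** Our multiscale arguments borrow from the study of columnar disorder [BDS91, Kle94, Hof05]. In particular, we take from it the use of very different longitudinal and transversal scales, and the idea of paying for a defect by waiting. Lemma 5.2 is in the spirit of [Gou08]. The upper bound in Theorem 1.3 adapts the second moment argument of [CD83]. A transition pinned at a geometric threshold, with logarithmic scaling, was predicted for diluted quantum magnets in [SS96].

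**Open problems.** Does $u(r)\to0$ for $d=3$ at the planar critical point? Is the expected cluster size finite on the diagonal for all $\rho<p_*$?

## 2. Mathematical setting

Let $\pi_i$ be the projection along $e_i$, and let $\omega_i\in\{0,1\}^{\mathbb Z^{d-1}}$ record which lines parallel to $e_i$ are kept. Distances and diameters refer to the $\ell^\infty$-norm, and $B(x,r)$ is the ball of radius $r$ about $x$. The *extent* of a set in a coordinate is the diameter of its projection on that axis. Logarithms are natural.

We use the Harris inequality throughout. We also use planar duality: a rectangle of $\mathbb Z^2$ has no open nearest-neighbour crossing in one direction if and only if it has a closed $*$-crossing in the other.

Put $D=d-1$, and let $P_q$ denote site percolation on $\mathbb Z^D$. Set $q_1=(1+p_c)/2$ and $b=2D^2+2D+1$. Let $U(x;w,R)$ be the event that at most one open cluster of $B(x,R)$ meets both $B(x,w)$ and $\partial B(x,R)$. The following estimates are due to Cerf.

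**Lemma 2.1.** *For all large $w$,*
$$P_{p_c}(x\leftrightarrow y\text{ in }B(2w))\ge w^{-b}\qquad\text{for }x,y\in B(w),\tag{2.1}$$
$$P_q(U(0;w,R)^c)\le w^bR^{-1/3}\qquad\text{for }q\in[p_c,q_1],\ R\ge w^2.\tag{2.2}$$

*Proof.* Lemma 6.1 of [Cer15] bounds the probability in (2.1) below by $cw^{-2D(D-1)}$.

Let $t_q(n)$ be the probability that two neighbours of $0$ are joined to $\partial B(n)$ by distinct clusters of $B(n)$. Lemma 5.2 of [Cer15] gives, with $C=C(D)$,
$$t_q(2n)\le\frac{C\log n}{\sqrt n}+\frac{Cn^{2D}}{q(1-q)}\,e^{-2q^2(1-q)^2\log^2n}.$$
By Lemma 7.2 there, the probability that given $x,y\in B(w)$ lie in distinct clusters of $B(R)$ reaching $\partial B(R)$ is at most
$$3^{4D}q^{-1}(2w)^{2D}\,t_q(R-2w)\big/P_q(x\leftrightarrow y\text{ in }B(2w)).$$
The denominator increases with $q$. Summing over $x$ and $y$ gives (2.2). ∎

Sections 3 and 4 prove Theorems 1.1 and 1.2. Section 5 is independent of them and proves Theorems 1.3 and 1.4.

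## 3. Crossings of sheets

In this section and the next, $e_1$ is vertical and sites are written $(t,x)\in\mathbb Z\times\mathbb Z^D$. We put $\eta=\omega_1$ and $q=p_1$. A site is *clear* if no horizontal line through it is removed. The law of the horizontal lines is denoted by $\mathbf P$. Under $\mathbf P$, different heights are independent and identically distributed.

### 3.1 Tracks and scales

A *track* is a nearest-neighbour walk $\gamma=(\gamma_0,\dots,\gamma_N)$ in $\mathbb Z^D$ that visits no site more than $10$ times. Its *sheet* is $\{0,\dots,N\}\times\mathbb Z$, where the point $(i,t)$ is clear if $(t,\gamma_i)$ is. If $\gamma$ is $\eta$-open, clear paths in its sheet map to connected open sets of $\mathbb Z^d$.

Let $\mathrm{Hor}(\gamma,h)$ be the event that $\{0,\dots,N\}\times[0,h)$ has a clear left-to-right crossing. Let $\mathrm{Ver}(\gamma,h)$ be the event that it has a clear bottom-to-top crossing.

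Take $\ell_0$ to be a large multiple of $20$, put $h_0=1$, and define
$$w_k=\ell_k^{D+5},\qquad L_k=w_k^{3(b+D+1)},\qquad \ell_{k+1}=w_k^4L_k=:\ell_k^A,$$
$$h_{k+1}=\lceil\exp(\ell_k^{D+2})\rceil\,h_k,\qquad\varepsilon_k=\exp(-\ell_k^{1/A}).$$
Here $A$ depends only on $d$, and $\varepsilon_{k+1}=e^{-\ell_k}$. Any fixed power of $\ell_k$ times $\varepsilon_k$ is summable in $k$, with arbitrarily small sum when $\ell_0$ is large. All unexplained numerical inequalities in Sections 3 and 4 hold for every $k$ once $\ell_0=\ell_0(d)$ is large enough.

Having fixed $\ell_0$, we assume $p_2,\dots,p_d\ge1-\delta$, where
$$\delta=\varepsilon_0\big/\big(2D(2\ell_0+1)^{D-1}\big).$$

At scale $k$, *band $n$* is the set of heights $[nh_k,(n+1)h_k)$. Consider the following property of a track $\sigma$:
$$\mathbf P(\mathrm{Hor}(\sigma,h_k)^c)\le\varepsilon_k,\qquad\text{and}\qquad\mathbf P(\mathrm{Ver}(\sigma,2h_k)^c)\le\varepsilon_k\ \text{ if }\operatorname{diam}\sigma\ge\ell_k/10.\tag{3.1}$$
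A finite or infinite track is *$k$-sound* if all its subtracks of diameter at most $\ell_k$ satisfy (3.1). This is a deterministic property of the track.

A track of diameter greater than $\ell_k$ can be cut into consecutive *pieces* with diameters in $[\ell_k/10,\ell_k/5]$. Two consecutive pieces form a *pair*.

**Lemma 3.1.** *If $\gamma$ is $k$-sound and has $N\ge1$ steps, then $\mathbf P(\mathrm{Hor}(\gamma,h_k)^c)\le2N\varepsilon_k$. If also $\operatorname{diam}\gamma\ge\ell_k/10$, then $\mathbf P(\mathrm{Ver}(\gamma,nh_k)^c)\le2n\varepsilon_k$ for all $n\ge1$.*

*Proof.* For the first bound we may assume $\operatorname{diam}\gamma>\ell_k$. Horizontal crossings over all pairs and vertical crossings over all pieces, in band $0$, combine into a crossing over $\gamma$.

For the second, take a subtrack of diameter $\ell_k/10$. Over it, join vertical crossings of two consecutive bands by horizontal crossings of single bands. ∎

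### 3.2 Good sites

A *$k$-needle* is a connected set of $\eta$-open sites with extent at least $w_k^2L_k$ in one coordinate and at most $w_k$ in all the others.

No site is $0$-bad. A site $x$ is *$(k+1)$-bad* if $B(x,\ell_{k+1})$ contains

- a $k$-needle, or
- $\ell_k$ sites that are $k$-bad and at mutual distances greater than $4\ell_k$.

A site that is not $k$-bad is *$k$-good*. The event that $x$ is $k$-bad is increasing, and depends only on $\eta$ in $B(x,2\ell_k)$.

**Proposition 3.2.** *Fix $\eta$. If $x$ is $k$-good, then every $\eta$-open track in $B(x,\ell_k)$ satisfies (3.1). In particular, an $\eta$-open track whose sites are all $k$-good is $k$-sound.*

*Proof.* We use induction on $k$. By the choice of $\delta$, all of $\{0,1\}\times B(x,\ell_0)$ is clear with probability at least $1-\varepsilon_0$. This settles $k=0$.

Assume the claim at scale $k$. Drop the index $k$, and use primes for scale $k+1$. Let $x$ be $(k+1)$-good and let $\gamma\subset B(x,\ell')$ be an $\eta$-open track. It has $N\le10(2\ell'+1)^D$ steps, so $N\varepsilon\le1/10$.

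There is a set $Z$ of fewer than $\ell$ sites such that each $k$-bad site of $B(x,\ell')$ is within distance $4\ell$ of $Z$. Put $\Delta=\bigcup_{z\in Z}B(z,5\ell)$.

*Horizontal crossings.* Cut $\gamma$ into pieces. If $\operatorname{diam}\gamma\le\ell$, regard $\gamma$ as a single pair and omit the vertical crossings below.

For each pair whose first site is $k$-good, require in band $0$ a horizontal crossing over the pair and vertical crossings over both its pieces. By induction, all of these exist with probability at least $1-3N\varepsilon\ge1/2$.

Every other pair lies in $\Delta$. Require also that $\{0\}\times\Delta$ be clear. This concerns at most $\ell^{D+1}/2$ lines, each kept with probability at least $1/2$.

Under both requirements, every pair has a horizontal crossing in band $0$. The crossings of two successive pairs are joined by the vertical crossing over their common piece, if one of the pairs starts at a good site. Otherwise they both run along height $0$. By the Harris inequality,
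$$\mathbf P(\mathrm{Hor}(\gamma,h))\ge\exp(-\ell^{D+1}).$$
The heights $[0,h')$ contain $h'/h\ge\exp(\ell^{D+2})$ independent bands. Hence $\mathbf P(\mathrm{Hor}(\gamma,h')^c)\le e^{-\ell}=\varepsilon'$.

*Vertical crossings.* Suppose $\gamma$ has extent at least $\ell'/10$ in coordinate $j$. The projection of $\Delta$ on this axis consists of fewer than $\ell$ intervals of $10\ell+1$ points. So the range of $\gamma$ in coordinate $j$ contains an interval $J$ of length at least $\ell'/\ell^2$ that avoids this projection. Let $\tilde\gamma$ be a subtrack that crosses $J$ while its $j$-th coordinate stays in $J$. All its sites are $k$-good, so it is $k$-sound.

Put $m=\ell^{D+3}$. Since $\ell'/\ell^2\ge2mw^2L$, we can choose subintervals $J_1,\dots,J_m$ of $J$, each of length $w^2L$, at mutual distances greater than $2\ell$.

A subtrack of $\tilde\gamma$ crossing $J_a$ is not a needle. It therefore has extent greater than $w>(4\ell+1)m$ in some coordinate other than $j$. So we can choose successively sites $y_a$ of $\tilde\gamma$, with $j$-th coordinate in $J_a$, such that any two differ by more than $2\ell$ in at least two coordinates.

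Let $\sigma_a$ be a subtrack of $\tilde\gamma$ through $y_a$ of diameter $\ell/10$. No axis-parallel line meets two of the boxes $B(y_a,\ell)$. Hence the sheets of $\sigma_1,\dots,\sigma_m$ are independent.

If $\mathrm{Ver}(\gamma,2h')$ fails, a $*$-path of non-clear points crosses the sheet of $\tilde\gamma$ from left to right. It starts in one of $2h'/h$ bands, say band $n$. There are two possibilities.

1. The path leaves the bands $n-m,\dots,n+m$. Then the $m$ bands just above $n$, or the $m$ bands just below, all lack a horizontal crossing over $\tilde\gamma$. By Lemma 3.1 and independence, this has probability at most $2\cdot2^{-m}$.
2. The path stays in these $2m+1$ bands. Then none of the $\sigma_a$ has a vertical crossing of them. Since $2(2m+1)\varepsilon\le1/2$, this has probability at most $2^{-m}$.

Therefore $\mathbf P(\mathrm{Ver}(\gamma,2h')^c)\le6(h'/h)2^{-m}\le\varepsilon'$. ∎

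A *tube of length $n$* at scale $k$ is a congruent lattice copy of $[0,n]\times[-w_k,w_k]^{D-1}$. Call scale $k$ *tame* for $q$ if a tube of length $w_kL_k$ has a lengthwise $\eta$-open crossing with probability at most $1/2$.

**Lemma 3.3.** *If scales $0,\dots,k-1$ are tame for $q$, then $P_q(x\text{ is }k\text{-bad})\le\varepsilon_k$.*

*Proof.* Use induction. A $k$-needle crosses at least $w_k/2$ disjoint tubes of length $w_kL_k$, determined by its direction and one extreme site. Sites at mutual distances greater than $4\ell_k$ are $k$-bad independently. So the probability of being $(k+1)$-bad is at most
$$D(2\ell_{k+1}+1)^D2^{-w_k/2}+\big((2\ell_{k+1}+1)^D\varepsilon_k\big)^{\ell_k}\le e^{-\ell_k}.\qquad∎$$

### 3.3 Chains

Let $f_1,f_2$ be the first two unit vectors of $\mathbb Z^D$, and write $w=w_k$, $L=L_k$. Consider points $v_0=0,v_1,\dots$ with
$$v_{i+1}-v_i\in\{L(2f_1+f_2),\ L(f_1+2f_2)\}.$$
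A *$k$-chain* along these points is a finite or infinite sequence of self-avoiding paths $\beta_0,\beta_1,\dots$ such that:

- $\beta_i$ runs from $B(v_i,w)$ to $B(v_{i+1},w)$ inside $B(v_i,3L)$;
- $\beta_{i+1}$ starts where $\beta_i$ ends.

The concatenation visits each site at most $7$ times, so it is a track. The chain is *sound* if this track is $k$-sound.

Call the block $(i,n)$ *fine* if band $n$ has a horizontal crossing over $\beta_i\beta_{i+1}$, and the union of bands $n$ and $n+1$ has a vertical crossing over $\beta_i$. The two crossings of a fine block meet. The crossings of neighbouring fine blocks are connected to each other. Put $\zeta_k=8\varepsilon_k^{1/32}$.

**Lemma 3.4.** *Consider a sound $k$-chain.*

(a) *If it is infinite, then with probability at least $3/4$ there is an infinite path of fine blocks in $\mathbb N^2$ starting at $(0,0)$.*

(b) *If it consists of $\beta_0,\dots,\beta_m$, with $m\ge1$, then with probability at least $1-(n+1)\zeta_k^m$ its sheet has a clear path from height $0$ to height $n$.*

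*Proof.* By Lemma 3.1, a block fails to be fine with probability at most $\varepsilon_k^{1/2}$.

The first two coordinates of $v_i$ both grow by at least $L$ at each step. So a line meets $B(v_i,3L)$ and $B(v_j,3L)$ only if $|i-j|\le6$. Distinct blocks with the same value of $(i\bmod8,\ n\bmod2)$ thus depend on disjoint sets of lines. It follows that a $*$-path of $s$ non-fine blocks starts at a given block with probability at most $8^s\varepsilon_k^{s/32}=\zeta_k^s$.

If (a) fails, such a $*$-path joins the two axes of $\mathbb N^2$. This has probability at most $\sum_ss\zeta_k^s\le1/4$. If (b) fails, such a $*$-path crosses $\{0,\dots,m-1\}\times\{0,\dots,n\}$ from left to right, so it has at least $m$ blocks. ∎

## 4. The flat faces

### 4.1 The first scale that is not tame

Let $I_k$ be the event that there is an infinite sound $k$-chain made of $\eta$-open sites. Since soundness does not depend on $\eta$, the event $I_k$ is increasing.

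**Lemma 4.1.** *Let $q\in[p_c,q_1]$, and suppose $k$ is the first scale that is not tame for $q$. Then $P_q(I_k)\ge1/2$ and $q>p_c$.*

*Proof.* Write $w=w_k$ and $L=L_k$. A tube of length $wL$ contains at least $w/2$ disjoint tubes of length $L$. So a tube of length $L$ is crossed with probability at least $2^{-2/w}$. Also, (2.2) gives
$$P_q\big(U(0;w,L/2)^c\big)\le2w^{-D-1}.\tag{4.1}$$

Consider the oriented copy of $\mathbb N^2$ generated by $L(2f_1+f_2)$ and $L(f_1+2f_2)$. Draw its edges as the polygonal lines with steps $Lf_1,Lf_2,Lf_1$ and $Lf_2,Lf_1,Lf_2$. Call a vertex $v$ *usable* if:

- the tubes around the six segments of its two outgoing edges are crossed lengthwise;
- $U(y;w,L/2)$ holds at each endpoint $y$ of these segments;
- all sites of $B(v,3L)$ are $k$-good.

This event depends only on $\eta$ in $B(v,4L)$, so usable vertices form an $8$-dependent process. By the bounds above and Lemma 3.3, its density tends to $1$ as $\ell_0\to\infty$, uniformly in $k$ and $q$.

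By [LSS97], an $8$-dependent process whose density exceeds a certain absolute constant $\varrho<1$ contains an infinite oriented path from the origin with probability at least $1/2$. We take $\ell_0$ large enough for this to apply.

Along an oriented path $v_0,v_1,\dots$ of usable vertices, the events $U$ join successive tube crossings. Choose $\beta_i\subset B(v_i,3L)$ from the start of the first crossing of the $i$-th edge to the start of the first crossing of the next edge. This is an open $k$-chain, and it is sound by Proposition 3.2.

Finally, the density is continuous in $q$, so it still exceeds $\varrho$ at a slightly smaller parameter. At that parameter $\eta$ percolates, and therefore $q>p_c$. ∎

### 4.2 Proof of Theorem 1.1

The upper bound is (1.1). We show that $\theta(\mathbf p)\ge\theta_D(q)/8$ for $q\in[p_c,q_1]$. By monotonicity, the theorem then holds with $c=\theta_D(q_1)/8$.

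Let $k\le\infty$ be the first scale that is not tame for $q$. For finite $j\le k$, let $G_j$ be the event that all sites of $B(\ell_{j+1})$ are $j$-good, and let $G=\bigcap_jG_j$.

The event $G_j$ depends only on $\eta$ in $B(2\ell_{j+1})$. If $0\leftrightarrow\infty$ in $\eta$, then some neighbour of this box is joined to infinity outside the box. By independence and Lemma 3.3,
$$P_q(0\leftrightarrow\infty,\ G^c)\le\sum_j(3\ell_{j+1})^D\varepsilon_j\cdot(5\ell_{j+1})^D\theta_D(q)\le\theta_D(q)/8.\tag{4.2}$$

*Suppose first that $k<\infty$*, and write $w=w_k$, $L=L_k$. Lemma 4.1 gives $\theta_D(q)\ge\frac12(2w+1)^{-D}$. The probability in (4.1) is therefore at most $\theta_D(q)/8$. By the Harris inequality and (4.2), the event
$$E=\{0\leftrightarrow\infty\}\cap I_k\cap U(0;w,L/2)\cap G$$
has probability at least $\theta_D(q)/4$.

Fix $\eta\in E$ and an infinite open sound chain $(\beta_i)$. Both $0$ and the start of $\beta_0$ lie in $B(w)$ and are joined to $\partial B(L/2)$. So a self-avoiding open path $\alpha\subset B(L/2)$ leads from the first to the second.

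Let $\gamma$ be the track $\alpha\beta_0\beta_1\cdots$. For $j\le k$, let $\gamma^j$ be its initial portion up to the first visit to $\partial B(\ell_j)$. Put $\gamma^{k+1}=\alpha\beta_0$.

On $G_j$, the track $\gamma^{j+1}\subset B(\ell_{j+1})$ is $j$-sound. By Lemma 3.1, the events
$$\mathrm{Hor}(\gamma^{j+1},h_j)\quad\text{and}\quad\mathrm{Ver}(\gamma^j,h_j),\qquad0\le j\le k,\tag{4.3}$$
all hold with probability at least $1-\sum_j\big(20(3\ell_{j+1})^D+2\big)\varepsilon_j\ge3/4$.

Since $h_0=1$, the first horizontal crossing contains the origin. For $j\ge1$, the vertical crossing with index $j$ meets the horizontal crossings with indices $j-1$ and $j$. The last horizontal crossing meets the vertical crossing of block $(0,0)$, if that block is fine. By Lemma 3.4(a), the origin lies in an infinite open component with $\mathbf P$-probability at least $1/2$. Thus $\theta(\mathbf p)\ge\theta_D(q)/8$.

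*Suppose now that $k=\infty$.* On $\{0\leftrightarrow\infty\}\cap G$, take any infinite self-avoiding open path $\gamma$ from $0$. The events (4.3), for all $j$, already join the origin to infinity. The same bound follows from (4.2). ∎

### 4.3 Proof of Theorem 1.2

By Lemma 4.1, all scales are tame for $p_c$. Since badness is increasing, $P_q(x\text{ is }k\text{-bad})\le\varepsilon_k$ for all $k$ and all $q\le p_c$.

Fix $k$, write $L=L_k$, and put $v_i=iL(2f_1+f_2)$. Define
$$A_i=\{v_i\leftrightarrow v_{i+1}\text{ in }B(v_i,3L)\},\qquad F_i=\{\text{all sites of }B(v_i,3L)\text{ are }k\text{-good}\}.$$
Both events depend only on $\eta$ in $B(v_i,4L)$, and these boxes are disjoint for $|i-j|>4$.

By (2.1) and continuity, there is $q(k)<p_c$ such that for $q\in[q(k),p_c]$,
$$P_q(A_i)\ge a:=L^{-b}/2,\qquad P_q(F_i^c)\le(7L)^D\varepsilon_k\le2^{-9}a^9.$$
We claim that, for every $m$,
$$P_q\Big(\bigcap_{i=0}^m(A_i\cap F_i)\Big)\ge(a/2)^{m+1}.\tag{4.4}$$

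Let $\phi(n)$ be the probability that $A_0,\dots,A_m$ and all $F_i$ with $0\le i<n$ occur. The Harris inequality gives $\phi(0)\ge a^{m+1}$. We show by induction that $\phi(n+1)\ge\phi(n)/2$.

Let $W$ be the intersection of the $A_i$ with $|i-n|>4$ and the $F_i$ with $i<n-8$. It is independent of $F_n$, so
$$\phi(n)-\phi(n+1)\le2^{-9}a^9P_q(W).$$
Condition on $\eta$ outside $\bigcup_{|i-n|\le4}B(v_i,4L)$. Then $W$ is increasing in the remaining variables, and the omitted events $A_i$ depend only on those variables. The Harris inequality and the induction hypothesis give
$$a^9P_q(W)\le\phi(\max\{n-8,0\})\le2^8\phi(n).$$
This completes the induction and proves (4.4).

(a) Take $m=\lceil\log(2n+2)/\log(1/\zeta_k)\rceil$. On the event in (4.4) there is an open sound chain $\beta_0,\dots,\beta_m$. By Lemma 3.4(b), with $\mathbf P$-probability at least $1/2$, an open path climbs from height $0$ to height $n$. Its first site belongs to a deterministic set of at most $(m+1)(7L)^D$ sites. By translation invariance,
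$$\mathbb P_{\mathbf p}(0\leftrightarrow\partial B(n))\ge\frac{(a/2)^{m+1}}{2(m+1)(7L)^D}\ge c(k)\,n^{-s_k},\qquad s_k=\frac{\log(4/a)}{\log(1/\zeta_k)}.$$
The numerator of $s_k$ is $O(\log\ell_k)$, and the denominator has order $\ell_k^{1/A}$. Choose $k$ with $s_k\le s$ and put $q_s=q(k)$. Larger values of $p_1$ follow by monotonicity.

(b) Use (4.4) with $m=0$, and apply Lemma 3.1 to $\beta_0$. For $n<h_k$ this gives
$$\mathbb P_{\mathbf p}(0\leftrightarrow\partial B(n))\ge\frac a{4(7L)^D}\ge\ell_k^{-C'}.$$
If $k\ge2$ and $h_{k-1}\le n<h_k$, then $\log n\ge\ell_{k-2}=\ell_k^{1/A^2}$. ∎

**Remark 4.2.** For $d=3$ and $p_2<1$, the decay at $p_1=p_c$ is indeed logarithmic. By the planar one-arm bound, the $\eta$-cluster of $0$ leaves $B(c'\log n)$ with probability at most $C(\log n)^{-c}$. For small $c'$, at each height this box is covered by removed lines parallel to $e_2$ with probability at least $n^{-1/2}$. Hence $\mathbb P_{\mathbf p}(0\leftrightarrow\partial B(n))\le C(\log n)^{-c}$.

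## 5. Absence of percolation

### 5.1 A finite-size criterion

Tile $\mathbb Z^d$ by the *$r$-cubes* $rz+[0,r)^d$, where $z\in\mathbb Z^d$ is the *label*. Distances between cubes are distances between labels. Call a cube *crossed* if one of its sites is joined by an open path to distance $r-1$ from that site. This event has probability $u(r)$, and depends only on the lines meeting the $3^d$ surrounding cubes. Let $u_j(r)$ be its conditional probability given $\omega_j$, for the cube $[0,r)^d$.

**Proposition 5.1.** *Put $M=200d\,3^d$. Suppose that some $r\ge2$ satisfies*
$$r^{1/4}\ge100\,d\log r,\tag{5.1}$$
$$\mathbb E_{\mathbf p}\big[(1-u_j(r))^{-M}\big]\le1+r^{-10d}\qquad\text{for }j=1,\dots,d.\tag{5.2}$$
*Then $\mathbb P_{\mathbf p}(0\leftrightarrow\partial B(n))\le n^{-6d}$ for all $n\ge r$.*

Fix a direction $j$ and write the $j$-th coordinate last. An *$r$-cell* is the image of an $r$-cube under $\pi_j$. For a union $\Lambda$ of $r$-cells, set
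$$g^j_r(\Lambda)=\mathbb P_{\mathbf p}\big(\text{no open path in }\Lambda\times[0,r)\text{ joins its two ends}\ \big|\ \omega_j\big).$$
This depends only on $\omega_j$ in $\Lambda$. Given $\omega_j$, the *layers* $\Lambda\times[ir,(i+1)r)$ are independent and identically distributed. Let $\Lambda_0$ be a cube made of $9^{d-1}$ cells.

**Lemma 5.2.** *For all integers $r\ge2$ and $K\ge6$,*
$$u(Kr)\le(3K)^{2d}u(r)^2+(3K)^d\sum_{j=1}^d\mathbb E_{\mathbf p}\big[(1-g_r^j(\Lambda_0))^{K-2}\big].$$

*Proof.* If $[0,Kr)^d$ is crossed, there is an open path of diameter at least $Kr-1$ in $[-Kr,2Kr)^d$. Every $r$-cube it meets is crossed.

Suppose two of these cubes have labels that differ by at least $3$ in at least two coordinates. They are then crossed independently, which gives the first term.

Otherwise, take two cubes met by the path whose labels satisfy $z'_j-z_j\ge K-1\ge5$ for some $j$. They differ by at most $2$ in every other coordinate. The label of any cube met by the path differs by at least $3$ in coordinate $j$ from $z$ or from $z'$. So it is within $4$ of $z$ in every other coordinate. The path therefore traverses $K-2$ consecutive layers over a translate of $\Lambda_0$. This gives the second term. ∎

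Say that $\mathcal M(r,a)$ holds if, for every $j$ and every union $\Lambda$ of $n$ $r$-cells,
$$\mathbb E_{\mathbf p}\big[g_r^j(\Lambda)^{-a}\big]\le\exp(10^{-d}n).$$

Condition (5.1) forces $r>10^{16}$ and persists when $r$ increases. For $K=\lfloor\sqrt r\rfloor$ it implies
$$r^{2/5}\le K\le r^{1/2},\qquad e^{-\sqrt K}\le r^{-99d}.\tag{5.3}$$

**Lemma 5.3.** *Let $r$ satisfy (5.1). Put $K=\lfloor\sqrt r\rfloor$ and $a'=a(1-1/\log r)$, and assume $100d\le a'\le a\le200d$. If $u(r)\le r^{-10d}$ and $\mathcal M(r,a)$ holds, then $u(Kr)\le(Kr)^{-10d}$ and $\mathcal M(Kr,a')$ holds.*

*Proof.* Markov's inequality gives $\mathbb P_{\mathbf p}(g_r^j(\Lambda_0)\le K^{-1/2})\le eK^{-50d}$. By Lemma 5.2 and (5.3),
$$u(Kr)\le(3K)^{2d}r^{-20d}+d(3K)^d\big(eK^{-50d}+e^{-\sqrt K/2}\big)\le r^{-15d}\le(Kr)^{-10d}.$$

For the second assertion, fix $j$ and drop it from the notation. Let $\Lambda$ be a union of $n$ $Kr$-cells, and hence of $nK^{d-1}$ $r$-cells. From now on, "cell" means $r$-cell.

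Call a cell *hot* if, given $\omega_j$, a cube over it is crossed with probability greater than $r^{-2d}$. A cell is hot with probability at most $r^{-8d}$. This event depends only on $\omega_j$ in the cells within distance $1$.

A *polymer* is a nonempty set $y$ of cells of $\Lambda$, at mutual distances at least $3$, that is connected when cells at distance at most $5$ are linked. Let $N(y)$ be the union of the cells within distance $2$ of $y$.

Choose a maximal set of hot cells of $\Lambda$ at mutual distances at least $3$, and let $\mathcal Y$ be its family of linked components. These are polymers at mutual distances at least $6$. The sets $N(y)$, $y\in\mathcal Y$, cover all hot cells of $\Lambda$, and they are pairwise disjoint and non-adjacent.

Consider two decreasing events.

1. No cube of $\Lambda\times[0,Kr)$ over a cell that is not hot is crossed.
2. For each $y\in\mathcal Y$, one of the $K$ layers of $N(y)\times[0,Kr)$ has no open path joining its ends.

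Under the first event, an open path traversing $\Lambda\times[0,Kr)$ stays over hot cells, and so over a single $N(y)$. The second event rules this out. By the Harris inequality,
$$g_{Kr}(\Lambda)\ge(1-r^{-2d})^{nK^d}\prod_{y\in\mathcal Y}\Big(1-\big(1-g_r(N(y))\big)^K\Big).\tag{5.4}$$

For $0<g\le1$ we have
$$\big(1-(1-g)^K\big)^{-a'}\le1+\lambda g^{-a'},\qquad\text{where }\lambda=(2/\sqrt K)^{a'}.\tag{5.5}$$
Indeed, if $g\ge K^{-1/2}$, the left side is at most $1+2a'e^{-\sqrt K}\le1+\lambda$, by (5.3). If $g<K^{-1/2}$, then $1-(1-g)^K\ge Kg/(1+Kg)\ge\sqrt K\,g/2$.

For a polymer $y$, put
$$\psi(y)=\lambda\,g_r(N(y))^{-a'}\,\mathbf 1\{\text{all cells of }y\text{ are hot}\}.$$
This depends only on $\omega_j$ in $N(y)$. Expand $\prod_{y\in\mathcal Y}(1+\psi(y))$, and enlarge the resulting sum to all families of polymers at mutual distances at least $6$. Within such a family the factors are independent. Hence
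$$\mathbb E_{\mathbf p}\prod_{y\in\mathcal Y}(1+\psi(y))\le\exp\Big(\sum_y\mathbb E_{\mathbf p}\psi(y)\Big),\tag{5.6}$$
where the last sum runs over all polymers.

The set $N(y)$ has at most $5^{d-1}|y|$ cells, and $1-a'/a=1/\log r$. Hölder's inequality and $\mathcal M(r,a)$ give
$$\mathbb E_{\mathbf p}\psi(y)\le\lambda\,e^{|y|}\big(r^{-8d|y|}\big)^{1/\log r}=\lambda\,e^{(1-8d)|y|}.$$
At most $(e\,11^{d-1})^s$ polymers with $s$ cells contain a given cell. So the sum in (5.6) is at most $nK^{d-1}\lambda$. Combining (5.4), (5.5) and (5.6),
$$\mathbb E_{\mathbf p}\big[g_{Kr}(\Lambda)^{-a'}\big]\le\exp\Big(n\big(2a'K^dr^{-2d}+K^{d-1}\lambda\big)\Big)\le\exp(10^{-d}n).\qquad∎$$

*Proof of Proposition 5.1.* Put $r_0=r$ and $a_0=200d$, and define
$$r_{k+1}=\lfloor\sqrt{r_k}\rfloor\,r_k,\qquad a_{k+1}=a_k(1-1/\log r_k).$$
Since $r_{k+1}\ge r_k^{7/5}$, we have $\sum_k1/\log r_k<1/2$. Thus $a_k\ge100d$ for all $k$.

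Condition (5.2) gives $u(r_0)\le r_0^{-10d}$, because $(1-x)^{-M}\ge1+x$.

It also gives $\mathcal M(r_0,a_0)$. By the Harris inequality, $g_r^j(\Lambda)$ is at least the product, over the cells of $\Lambda$, of the corresponding translates of $1-u_j(r)$. Split the cells into $3^{d-1}$ classes according to their labels modulo $3$. The factors within a class are independent, so Hölder's inequality yields
$$\mathbb E_{\mathbf p}\big[g_r^j(\Lambda)^{-a_0}\big]\le(1+r^{-10d})^n\le\exp(10^{-d}n).$$

Lemma 5.3 now gives $u(r_k)\le r_k^{-10d}$ for every $k$. If $r_k\le n<r_{k+1}\le r_k^{3/2}$, then $\mathbb P_{\mathbf p}(0\leftrightarrow\partial B(n))\le u(r_k)\le n^{-6d}$. ∎

### 5.2 Proof of Theorem 1.3

Let all parameters equal $\rho$.

*Lower bounds.* For a set $S$ of $r$ sites, the Loomis–Whitney inequality [LW49] states that $\prod_i|\pi_iS|\ge r^{d-1}$. Since $|\pi_jS|\le r$, the inequality of arithmetic and geometric means gives
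$$\sum_{i\ne j}|\pi_iS|\ge(d-1)\,r^{1-1/(d-1)}.$$
A crossed $r$-cube contains the start of an open self-avoiding path with $r$ sites. So, for every $\omega_j$,
$$u_j(r)\le r^d\Big(2d\,\rho^{(d-1)r^{-1/(d-1)}}\Big)^r.\tag{5.7}$$
Condition (5.2) holds as soon as the right side is at most $r^{-10d}/(2M)$.

For $d\ge40$, take $\rho=1/2$ and $r=4^{d-1}$. Then (5.1) holds, and $2d\,2^{-(d-1)/4}\le1/2$. The right side of (5.7) is at most $r^d2^{-r}$, so Proposition 5.1 applies. Thus $p_*\ge1/2$. On the other hand, $p_c(\mathbb Z^{d-1})\le p_c(\mathbb Z^3)<1/2$ by [CR85].

Next, fix $\epsilon\in(0,1)$ and take $\rho^d=(1-\epsilon)/(2d)$ and $r=d^5$. The bracket in (5.7) equals $(1-\epsilon)(1+o(1))$. Proposition 5.1 applies for large $d$, and so $\liminf 2d\,p_*^d\ge1$.

*Upper bound.* Put $n=\lfloor d/2\rfloor$. Let $\gamma$ be a random walk from $0$ with independent steps. Its odd steps are uniform on $\{e_1,\dots,e_n\}$ and its even steps are uniform on $\{e_{n+1},\dots,e_{2n}\}$.

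At every attainable site, the sums of the two groups of coordinates differ by $0$ or $1$. So two distinct attainable sites on a common line are adjacent, and are reached at consecutive times. In particular, every trajectory with $T$ steps meets exactly $d(T+1)-T$ lines.

Let $\gamma'$ be an independent copy and put $Z_t=\gamma_t-\gamma_t'$. The number of lines met by both walks is at most
$$X=d\,\#\{t:Z_t=0\}+2\,\#\{t:\|Z_t\|_1=2\}.$$
Applying the second moment method to the number of open trajectories with $T$ steps, and letting $T\to\infty$, gives $\theta(\mathbf p)\ge1/E[\rho^{-X}]$.

We claim that from any state with $\|Z\|_1=2$, the walk $Z$ returns to $\{\|z\|_1\le2\}$ with probability at most $C/d$.

With probability $1-O(1/d)$, the next eight steps of both walks use distinct coordinates outside the support of $Z$. There is then no return during those steps. A return after $t\ge8$ steps has probability at most $d^2\mu_{\lfloor t/2\rfloor}$, where $\mu_m$ is the largest atom of the multinomial law with $m$ trials and $n$ equally likely outcomes. The sequence $\mu_m$ is non-increasing, and
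$$\mu_m\le m!/n^m\quad(m\le n),\qquad\mu_{in}\le e\sqrt{in}\,(2\pi i)^{-n/2}\quad(i\ge1),$$
the second bound by Stirling's formula. Hence $\sum_{m\ge4}\mu_m=O(d^{-4})$, and the claim follows.

From $0$, the walk $Z$ stays at $0$ with probability $1/n$, and otherwise moves to a state of norm $2$. Decomposing over successive visits to $\{\|z\|_1\le2\}$, we see that $E[\rho^{-X}]<\infty$ if the matrix
$$\begin{pmatrix}\rho^{-d}/n&\rho^{-2}\\ C\rho^{-d}/d&C\rho^{-2}/d\end{pmatrix}$$
has spectral radius less than $1$. This is the case for $\rho^d=C'/d$, when $C'$ is a large constant and $d$ is large. ∎

### 5.3 Proof of Theorem 1.4

Let $d=3$ and $p_1=p_2=p_3=p_c(\mathbb Z^2)$. In critical site percolation on $\mathbb Z^2$, rectangles of any fixed shape have closed $*$-crossings with probability bounded below uniformly in their size [Rus81, Kes82]. By the Harris inequality, with probability bounded below uniformly in $r\ge2$, no site of $[0,r)^2$ is joined to distance $r-1$.

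The two planes carrying the $\omega_i$ with $i\ne j$ together involve all three coordinates. If the above event occurs in both, the cube $[0,r)^3$ is not crossed. So there is $c>0$ such that $u_j(r)\le1-c$ for all $r\ge2$, all $j$ and all $\omega_j$.

The Harris inequality now gives $g_r^j(\Lambda_0)\ge c^{81}$, and a union bound gives $\mathbb E_{\mathbf p}[1-g^j_r(\Lambda_0)]\le81u(r)$. By Lemma 5.2,
$$u(Kr)\le\Big((3K)^6u(r)+243\,(3K)^3(1-c^{81})^{K-3}\Big)\,u(r).$$
Fix $K\ge6$ so that the second term in the bracket is at most $K^{-31}/2$, and put $\varepsilon_*=K^{-31}(3K)^{-6}/2$.

If $u(r)<\varepsilon_*$, then $u(K^nr)\le K^{-31n}$ for all $n$, by induction. For large $n$, the scale $R=K^nr$ satisfies (5.1), and
$$\mathbb E_{\mathbf p}\big[(1-u_j(R))^{-M}\big]\le1+Mc^{-M-1}u(R)<1+R^{-30}.$$
The left side involves finitely many lines and is continuous in $\mathbf p$. So (5.2) holds in a neighbourhood of $(p_c,p_c,p_c)$, and Proposition 5.1 excludes percolation there. ∎

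## References

[AG91] M. Aizenman and G. Grimmett. Strict monotonicity for critical points in percolation and ferromagnetic models. *J. Stat. Phys.* 63, 1991.

[AHLS21] M. Aymone, M. R. Hilário, B. N. B. de Lima and V. Sidoravicius. Bernoulli hyperplane percolation. In *In and Out of Equilibrium 3*, Birkhäuser, 2021. arXiv:2007.05115.

[BDS91] M. Bramson, R. Durrett and R. H. Schonmann. The contact process in a random environment. *Ann. Probab.* 19, 1991.

[CD83] J. T. Cox and R. Durrett. Oriented percolation in dimensions $d\ge4$: bounds and asymptotic formulas. *Math. Proc. Cambridge Philos. Soc.* 93, 1983.

[Cer15] R. Cerf. A lower bound on the two-arms exponent for critical percolation on the lattice. *Ann. Probab.* 43, 2015. arXiv:1306.3105.

[CR85] M. Campanino and L. Russo. An upper bound on the critical percolation probability for the three-dimensional cubic lattice. *Ann. Probab.* 13, 1985.

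[GHS17] P. Grassberger, M. R. Hilário and V. Sidoravicius. Percolation in media with columnar disorder. *J. Stat. Phys.* 168, 2017. arXiv:1704.04742.

[Gou08] J.-B. Gouéré. Subcritical regimes in the Poisson Boolean model of continuum percolation. *Ann. Probab.* 36, 2008.

[Hof05] C. Hoffman. Phase transition in dependent percolation. *Comm. Math. Phys.* 254, 2005.

[HS19] M. R. Hilário and V. Sidoravicius. Bernoulli line percolation. *Stochastic Process. Appl.* 129, 2019. Numbering follows arXiv:1509.06204.

[Kan86] Y. Kantor. Three-dimensional percolation with removed lines of sites. *Phys. Rev. B* 33, 1986.

[Kes82] H. Kesten. *Percolation Theory for Mathematicians.* Birkhäuser, 1982.

[Kle94] A. Klein. Extinction of contact and percolation processes in a random environment. *Ann. Probab.* 22, 1994.

[LSS97] T. M. Liggett, R. H. Schonmann and A. M. Stacey. Domination by product measures. *Ann. Probab.* 25, 1997.

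[LW49] L. H. Loomis and H. Whitney. An inequality related to the isoperimetric inequality. *Bull. Amer. Math. Soc.* 55, 1949.

[Rus81] L. Russo. On the critical percolation probabilities. *Z. Wahrsch. Verw. Gebiete* 56, 1981.

[SHS+16] K. J. Schrenk, M. R. Hilário, V. Sidoravicius, N. A. M. Araújo, H. J. Herrmann, M. Thielmann and A. Teixeira. Critical fragmentation properties of random drilling. *Phys. Rev. Lett.* 116, 2016.

[SS96] T. Senthil and S. Sachdev. Higher dimensional realizations of activated dynamic scaling at random quantum transitions. *Phys. Rev. Lett.* 77, 1996.
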